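\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\Da}{\mathcal{D}_\alpha}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Po}{\mathsf{P}}

\begin{document}
\title[Sets of universality for o.p.a.]{Sets of universality for \\ optimal polynomial approximants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'en\'eteau, Ivrii, Manolaki and Seco proved that a generic function in $H^2$ has universal optimal polynomial approximants on a given closed null subset of the unit circle. We determine all compact subsets of the plane on which such universality is possible, in $H^2$ and in every Dirichlet-type space $\Da$ with $0\le\alpha\le1$. Some of these sets meet the circle in positive capacity. In the Bergman space we obtain universality on sets of positive measure, under an entropy condition with an iterated logarithm. This condition is also necessary for a natural class of Cantor sets. Consequently, the theorem of Beise and M\"uller on universal Taylor series in the Bergman space fails for optimal polynomial approximants.
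\end{abstract}
\maketitle

\section{Introduction}

For real $\alpha$, let $\Da$ be the Hilbert space of functions $f=\sum a_kz^k$ on the unit disc $\D$ with $\|f\|^2=\sum(k+1)^\alpha|a_k|^2<\infty$. The values $\alpha=-1,0,1$ give the Bergman space $A^2$, the Hardy space $H^2$ and the Dirichlet space $\mathcal D$. Let $\mathcal P_n$ denote the polynomials of degree at most $n$. For $f\ne0$, the \emph{optimal polynomial approximant} (o.p.a.) $Q_n(1/f)$, introduced in \cite{BCLSS}, is the unique $q\in\mathcal P_n$ which minimizes $\|qf-1\|$.

These polynomials always converge in $\D$, but they can behave wildly on the unit circle $\T$. B\'en\'eteau, Ivrii, Manolaki and Seco \cite{BIMS} proved that, if $E\subset\T$ is closed and has measure zero, then the o.p.a.\ of a generic $f\in H^2$ are dense in $C(E)$. They obtained the same conclusion for a generic \emph{zero-free} $f\in\mathcal D$ when $E$ has logarithmic capacity zero, and suggested that Riesz capacities should play this role for $0<\alpha<1$. Their models were the theorems of Beise and M\"uller \cite{BM} and M\"uller \cite{Mu} on universal Taylor series. They asked whether universality can occur off the circle, and whether the results of \cite{BM} for sets of positive measure in the Bergman space extend to o.p.a. The later work on simultaneous approximation known to us, such as \cite{CEZ,Li,Ma}, does not treat these questions.

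For a non-empty compact set $K\subset\C$, let $A(K)$ be the space of continuous functions on $K$ which are holomorphic in its interior, with the uniform norm.

\begin{definition}
The class $\U_\alpha(K)$ consists of those $f\in\Da\setminus\{0\}$ for which $\{Q_n(1/f):n\ge0\}$ is dense in $A(K)$. We call $K$ \emph{admissible} if $K\cap\D=\emptyset$ and $\C\setminus(K\cup\cD)$ is connected.
\end{definition}

Let $m$ be normalized Lebesgue measure on $\T$, and write $|I|=m(I)$ for arcs. Put $c_0=m$, let $c_\alpha$ be the Riesz capacity of order $1-\alpha$ for $0<\alpha<1$, and let $c_1$ be logarithmic capacity. Functions in $\Da$ have radial limits $c_\alpha$-quasi-everywhere (q.e.), and for closed $E\subset\T$ we set
$$\Da(E)=\{f\in\Da: f=0\text{ q.e.\ on }E\}.$$
Our main result is the following characterization.

\begin{theorem}\label{main}
Let $0\le\alpha\le1$, let $K\subset\C$ be non-empty and compact, and let $E=K\cap\T$. Then $\U_\alpha(K)\ne\emptyset$ if and only if $K$ is admissible and $\Da(E)\ne\{0\}$. In that case $\U_\alpha(K)$ is a dense $G_\delta$ subset of $\Da(E)$.
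\end{theorem}

\begin{remarks}
(i) In $H^2$ the conditions say that $K$ is admissible and $m(E)=0$. The main theorem of \cite{BIMS} is the case $K\subset\T$. A closed disc touching $\T$ from outside is allowed, while an exterior arc with both ends on $\T$ is not.

(ii) For admissible $K$, the class $\U_\alpha(K)$ is dense in all of $\Da$ exactly when $c_\alpha(E)=0$. Capacity zero is not needed for existence, however. By Carleson's theorem \cite{C52}, $\mathcal D(E)\ne\{0\}$ whenever $m(E)=0$ and $\sum|I|\log(1/|I|)<\infty$, the sum being over the complementary arcs of $E$. So some $f\in\mathcal D$ has universal o.p.a.\ on the middle-thirds Cantor set, although Taylor series in $\mathcal D$ converge q.e.\ on this set of positive capacity.
\end{remarks}

We turn to Bergman spaces. Put $\lambda(t)=\log\log(e^e/t)$ for $0<t\le1$. A closed set in $\T$ has \emph{finite entropy} if $\sum|I|\log(1/|I|)<\infty$, and \emph{finite $\lambda$-entropy} if $\sum|I|\lambda(|I|)<\infty$. Using a theorem of Khrushchev \cite{Kh}, Beise and M\"uller showed that a generic $f\in A^2$ has a universal Taylor series on $E$ whenever $E$ has no closed subset of positive measure and finite entropy.

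Given a non-increasing summable sequence $(\rho_k)_{k\ge1}$ in $(0,1)$, define a Cantor set $E(\rho)$ of positive measure as follows. Start with a proper closed arc, the \emph{cell} of generation $1$. From each cell of generation $k$ remove the concentric open arc of relative length $\rho_k$, its \emph{central gap}. This leaves two cells of generation $k+1$.

\begin{theorem}\label{bergman}
\begin{itemize}
\item[(a)] Let $\alpha<0$ and let $K$ be admissible. If $K\cap\T$ has no closed subset of positive measure and finite $\lambda$-entropy, then $\U_\alpha(K)$ is a dense $G_\delta$ subset of $\Da$.
\item[(b)] If $K\cap\T$ has a closed subset of positive measure and finite entropy, then $\U_{-1}(K)=\emptyset$.
\item[(c)] $\U_{-1}(E(\rho))\ne\emptyset$ if and only if $\sum\rho_k\log k=\infty$.
\end{itemize}
\end{theorem}

The set $E(\rho)$ satisfies the hypothesis of Beise and M\"uller as soon as $\sum k\rho_k=\infty$ (see Section \ref{sec:bergman}). Thus, for $\rho_k=(k+1)^{-2}$, a generic function in $A^2$ has a universal Taylor series on $E(\rho)$, yet no function in $A^2$ has universal o.p.a.\ there.

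As in \cite{BIMS}, existence rests on zero-free approximation. Let $[f]$ be the closure of the polynomial multiples of $f$, and let $\phi_f$ be the orthogonal projection of $1$ onto $[f]$.

\begin{theorem}\label{approx}
Let $K$ be admissible and $E=K\cap\T$. Suppose that either
\begin{itemize}
\item[(i)] $0\le\alpha\le1$ and $\phi=\phi_f$, where $f\in\Da(E)$ and $f(0)\ne0$; or
\item[(ii)] $\alpha<0$, $K$ is as in Theorem \ref{bergman}(a), and $\phi$ is holomorphic near $\cD$.
\end{itemize}
Let $g\in A(K)$, and let $u$ be holomorphic and zero-free near $\cD$. Then there are polynomials $P_j$ without zeros in $\cD$ such that $P_j\to g$ in $A(K)$ and $\phi/P_j\to\phi u$ in $\Da$.
\end{theorem}

Section \ref{sec:exist} proves Theorems \ref{main} and \ref{bergman}(a), assuming Theorem \ref{approx}, which is proved in Section \ref{sec:approx}. Section \ref{sec:bergman} contains the obstructions in the Bergman space, and Section \ref{sec:final} lists what remains open. We write $dA$ for normalized area measure, $\Po[\cdot]$ for the Poisson integral, and $\omega(z,X)=\Po[1_X](z)$.

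\section{Existence of functions with universal approximants}\label{sec:exist}

If $f(0)=0$, all the o.p.a.\ vanish, so assume that $f(0)\ne0$. Then $\phi_f(0)=\|\phi_f\|^2>0$ and $\langle z^j\phi_f,\phi_f\rangle=0$ for $j\ge1$. Since $Q_n(1/f)f\to\phi_f$ in norm, $\phi_f/f$ is holomorphic in $\D$, and
\begin{equation}\label{inside}
Q_n(1/f)\to\phi_f/f\quad\text{locally uniformly in }\D.
\end{equation}
Functions holomorphic near $\cD$ are multipliers of $\Da$, and uniform convergence near $\cD$ implies convergence in the multiplier norm. We shall prescribe o.p.a.\ by means of the following observation (compare \cite{Fe}).

\begin{lemma}\label{stable}
If $F\in[f]$ and $PF=\phi_f$ for a polynomial $P$, then $Q_n(1/F)=P$ for all $n\ge\deg P$.
\end{lemma}
\begin{proof}
The function $1-PF$ is orthogonal to $[f]$, which contains $\mathcal P_nF$.
\end{proof}

Now let $0\le\alpha\le1$. We use three standard facts about capacity \cite{AH,EFKMR}, which are elementary when $\alpha=0$.
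\begin{itemize}
\item[(C1)] A norm convergent sequence in $\Da$ has a subsequence which converges q.e.\ to its limit. In particular, $\Da(E)$ is closed.
\item[(C2)] The boundary function of any $f\in\Da$ is continuous on the complement of an open set of arbitrarily small capacity.
\item[(C3)] For open $G\subset\T$ there is a function $0\le\chi\le1$ with $\chi=1$ a.e.\ on $G$ and $\sum(|k|+1)^\alpha|\hat\chi(k)|^2\le Cc_\alpha(G)$.
\end{itemize}

There is a finite rotation-invariant measure $\mu\ge0$ on $\cD$, without atoms, such that $\int|w|^{2k}d\mu=(k+2)^\alpha-(k+1)^\alpha$ for $k\ge0$. Indeed, take $\mu=0$ for $\alpha=0$ and $\mu=m$ for $\alpha=1$. Otherwise use the formula $x^\alpha=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty(1-e^{-xt})t^{-1-\alpha}dt$. For $u\in L^2(\T)$, extended harmonically to $\D$, put
$$D_w(u)=\int_\T\frac{|u(\xi)-u(w)|^2}{|\xi-w|^2}\,dm(\xi).$$
Expanding in Fourier series gives
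\begin{equation}\label{douglas}
\int D_w(u)\,d\mu(w)=\sum_k\bigl((|k|+1)^\alpha-1\bigr)|\hat u(k)|^2.
\end{equation}
The next lemma belongs to the theory of Richter, Sundberg and Aleman \cite{Al,Ri,RS}. We write $u_r(z)=u(rz)$ for $0<r<1$.

\begin{lemma}\label{structure}
Let $0\le\alpha\le1$, $f\in\Da$, $f(0)\ne0$ and $\phi=\phi_f$.
\begin{itemize}
\item[(a)] We have $|\phi|\le1$ and $[\phi]=[f]$.
\item[(b)] If $u$ is holomorphic near $\cD$, then
$$\|u\phi\|^2=\|\phi\|^2\|u\|_{H^2}^2+\int D_w(u)|\phi(w)|^2\,d\mu(w).$$
\item[(c)] If $|w|\le1$ and $u=c+(z-w)q$ with $c\in\C$ and $q\in H^2$, then $D_w(u_r)\le4\|q\|_{H^2}^2$.
\item[(d)] The function $f$ is a norm limit of functions $\phi u$ with $u$ holomorphic and zero-free near $\cD$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The space $\Da$ has a complete Pick kernel. By \cite{MT}, the projection onto $[f]$ therefore equals $M_\Phi M_\Phi^*$ for a contractive row multiplier $\Phi$. Hence $\phi=\Phi\,\Phi(0)^*$ and $|\phi|\le1$. Next, $\|z^2g\|^2+\|g\|^2\le2\|zg\|^2$ for $g\in\Da$. Under this inequality, Richter's theorem \cite{Ri} states that every shift-invariant subspace $M$ is generated by $M\ominus zM$. For $M=[f]$, the latter space is $\C\phi$.

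(b) Polarize both sides. They agree on the pairs $(z^j,1)$, and both increase by $\int w^j\bar w^k|\phi|^2d\mu$ when $(z^j,z^k)$ is replaced by $(z^{j+1},z^{k+1})$. So they agree on polynomials, and we pass to the limit.

(c) If $S^*$ is the backward shift on $H^2$, then
$$\frac{u_r(z)-u_r(w)}{z-w}=rq_r-(1-r)\sum_{k\ge1}w^kS^{*k}q_r,$$
and $\|S^{*k}q_r\|_{H^2}\le r^k\|q\|_{H^2}$.

(d) Take polynomials $p_j$ with $p_j\phi\to f$. By (b), they converge in $H^2$ to $u=f/\phi$. This function has no zeros, because $\phi/f$ is holomorphic. By (b) and (c), $\|p_r\phi\|\le2\|p\phi\|$ for every polynomial $p$. Thus $\|u_r\phi-(p_j)_r\phi\|\le2\|f-p_j\phi\|$, and it follows that $u_r\phi\to f$ as $r\to1$.
\end{proof}

We first prove the necessity part of Theorem \ref{main}.

\begin{proposition}\label{necessary}
If $0\le\alpha\le1$ and $f\in\U_\alpha(K)$, then $f\in\Da(K\cap\T)$ and $K$ is admissible.
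\end{proposition}
\begin{proof}
By \eqref{inside}, $K\cap\D=\emptyset$. Choose subsequences $(q_j)$ and $(\tilde q_j)$ of the o.p.a.\ which tend uniformly on $K$ to $0$ and $1$, respectively. By (C1), the first gives $\phi_f=0$ q.e.\ on $K\cap\T$, and the second gives $f=\phi_f$ q.e.\ there.

Suppose that $W$ is a bounded component of $\C\setminus(K\cup\cD)$. If $\partial W\subset K$, then by the maximum principle polynomials cannot approximate $1/(z-w)$ on $K$ for $w\in W$. So there is a point $\zeta\in\partial W\cap\T\setminus K$. Take a small disc $\Delta$ about $\zeta$ which misses $K$. Then $\Delta\setminus\cD\subset W$.

Let $U_j=\Po[\log^+|q_j|]$ in $\D$, and extend it by $U_j(z)=U_j(1/\bar z)$. Since $\log^+|q_j|\le|q_jf|+\log^-|f|$ on $\T$, the functions $U_j$ are bounded in $L^1(\Delta)$. Put $\varepsilon_j=\max_K|q_j|$ and $R=\max_K|z|>1$. For large $j$, the maximum principle gives
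$$\log|q_j|\le U_j\ \text{ in }\D,\qquad \log|q_j|\le U_j+\frac{\log|z|}{\log R}\log\varepsilon_j\ \text{ in }W.$$
Hence the area means of $\log|q_j|$ tend to $-\infty$ on every disc in $\Delta$ which meets $W$. By subharmonicity, $q_j\to0$ near $\zeta$. Now \eqref{inside} forces $\phi_f\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{bergman}(a)]
It remains to prove genericity in $X$, where $X=\Da(E)\ne\{0\}$ in the first theorem and $X=\Da$ in the second. We use the Baire scheme of \cite{BIMS}. The map $f\mapsto Q_n(1/f)$ is continuous on $X\setminus\{0\}$, since it is obtained by inverting a Gram matrix. If $(O_k)$ is a countable base of non-empty open sets in $A(K)$, then
$$\U_\alpha(K)=\bigcap_k\bigcup_n\{f\in X\setminus\{0\}:Q_n(1/f)\in O_k\}.$$
So it suffices, given $g\in A(K)$ and $f$ in a dense subset of $X$, to find $F_j\to f$ in $X$ and integers $n_j$ with $Q_{n_j}(1/F_j)\to g$ on $K$.

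Let $0\le\alpha\le1$. Dividing a non-zero element of $X$ by a power of $z$, we see that the functions with $f(0)\ne0$ are dense in $X$. For such $f$, Lemma \ref{structure}(d) and Theorem \ref{approx} give polynomials $P_j\to g$, zero-free on $\cD$, with $F_j=\phi_f/P_j\to f$. Here $F_j\in[f]\subset X$, and Lemma \ref{stable} applies.

Let $\alpha<0$, and let $f$ be a polynomial with $f(0)\ne0$ and no zeros on $\T$. Then $[f]$ is defined by vanishing at the zeros of $f$ in $\D$. So $1-\phi_f$ is a finite combination of reproducing kernels and their derivatives, and $\phi_f/f$ is holomorphic near $\cD$. Since $E=K\cap\T$ is nowhere dense in $\T$, after an arbitrarily small rotation of $f$ we may assume that $\phi_f/f$ has no zeros on $E$. Write $\phi_f/f=p/u$, where $p$ is a polynomial with zeros in $\cD\setminus E$, and $u$ is holomorphic and zero-free near $\cD$. Theorem \ref{approx}, with $\phi=f/u$, gives $P_j\to g/p$ on $K$ and $F_j=f/(uP_j)\to f$. By Lemma \ref{stable}, the o.p.a.\ of $1/F_j$ eventually equal $pP_j$.
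\end{proof}

\section{Simultaneous zero-free approximation}\label{sec:approx}

The following functions replace the Rudin--Carleson peak functions used in \cite{BIMS}.

\begin{lemma}\label{cutoff}
Assume the hypotheses of Theorem \ref{approx}, and let $L>0$. There are functions $\Psi_j$, each holomorphic near $K\cup\cD$, such that $|\Psi_j|\le2e^{-L}$ on $K$ and, for every polynomial $b$,
$$\phi\exp\bigl(b(1-\Psi_j)\bigr)\to\phi\quad\text{in }\Da.$$
\end{lemma}
\begin{proof}
If $\sigma\ge0$ is a measure on $\T$ whose closed support misses $E$, the function
$$H_\sigma(z)=1-\int\frac{\xi+z}{\xi-z}\,d\sigma(\xi)$$
is holomorphic off that support, and $\re H_\sigma\ge1$ on $K$. So for $r<1$ close enough to $1$, the function $\Psi(z)=\exp(-LH_\sigma(rz))$ is holomorphic near $K\cup\cD$ and is bounded by $2e^{-L}$ on $K$. It remains to choose the measures.

\emph{Case (i).} Note that $\phi\in\Da(E)$. Given $\varepsilon>0$, use (C2) to choose an open set $G$ with $c_\alpha(G)<\varepsilon$ such that $\phi$ is continuous on $\T\setminus G$ and vanishes on $E\setminus G$. Take $\chi$ from (C3), and put
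$$\beta(t)=\min\{1,(2-t/\varepsilon)^+\},\qquad\psi=\max\{\beta(|\phi|),\chi\},\qquad d\sigma=(1-\psi)\,dm.$$
Then $\psi=1$ a.e.\ on the open set $G\cup\{|\phi|<\varepsilon\}$, which contains $E$. In $\D$, the function $H=H_\sigma$ is the Herglotz integral of $\psi$, so $|\Psi|\le1$ on $\cD$. As $\varepsilon\to0$ we have $\int\psi\,dm\to0$. Thus $\Psi(0)\to1$, and so $\Psi\to1$ in $H^2$.

Let $P_+$ be the Riesz projection. If $k=(\psi-c)/(\xi-w)$ belongs to $L^2$ for a constant $c$, then $H=\mathrm{const}+2(z-w)P_+k$. Lemma \ref{structure}(c) therefore gives
\begin{equation}\label{DH}
D_w(H_r)\le16\int\frac{|\psi(\xi)-c|^2}{|\xi-w|^2}\,dm(\xi).
\end{equation}
Choose $c=\max\{\beta(|\phi(w)|),\chi(w)\}$. Considering separately the cases $|\phi(w)|\le4\varepsilon$ and $|\phi(w)|>4\varepsilon$, and using $|\phi|\le1$, we find that
$$|\phi(w)|\,|\psi(\xi)-c|\le4|\phi(\xi)-\phi(w)|\,1_{\{\min(|\phi(\xi)|,|\phi(w)|)<2\varepsilon\}}+|\chi(\xi)-\chi(w)|.$$
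Now $\phi\ne0$ a.e.\ with respect to both $m$ and $\mu$. By \eqref{douglas}, \eqref{DH}, (C3) and dominated convergence,
$$\int D_w(H_r)|\phi(w)|^2\,d\mu(w)\to0\quad\text{as }\varepsilon\to0,\text{ uniformly in }r.$$
Put $U=\exp(b(1-\Psi))$. Since $\re H\ge0$ in $\D$, we have $|U-1|\le C|1-\Psi|$ and
$$|U(\xi)-U(w)|\le C|H_r(\xi)-H_r(w)|+C|\xi-w|\,|1-\Psi(\xi)|,$$
where $C$ depends only on $b$ and $L$. Lemma \ref{structure}(b), applied to $U-1$, shows that $U\phi\to\phi$.

\emph{Case (ii).} We adapt Khrushchev's construction \cite{Kh} (see also \cite{BeMa}) to the increasing subadditive gauge $t\lambda(t)$. Let $J$ be an open arc, and let open arcs $I_i\subset J$ cover $J\setminus E$. If $\sum|I_i|\lambda(|I_i|)<\infty$, the closed set $(E\cap\overline J)\setminus\bigcup I_i$ has finite $\lambda$-entropy, and hence measure zero. Then $\sum|I_i|\ge|J|$. So in all cases $\sum|I_i|\lambda(|I_i|)\ge|J|\lambda(|J|)$, which bounds the Hausdorff content of $J\setminus E$ from below. Frostman's lemma \cite[Section II]{C67} now gives a measure $\sigma_J\ge0$ of mass $|J|$, compactly supported in $J\setminus E$, with
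$$\sigma_J(I)\le C|I|\lambda(|I|)/\lambda(|J|)\quad\text{for all arcs }I.$$
Divide $\T$ into $j$ equal arcs $J$, and let $\sigma_j=\sum\sigma_J$. Then $\sigma_j\to m$ weakly, so $\Psi_j\to1$ pointwise in $\D$. Moreover, $\sigma_j(I)\le C|I|(1+\lambda(|I|)/\lambda(1/j))$, whence
$$\Po[\sigma_j](z)\le C\bigl(1+\lambda(1-|z|)/\lambda(1/j)\bigr).$$
For large $j$, this gives $|\Psi_j(z)|\le C_L\bigl(\log\frac{e^e}{1-|z|}\bigr)^{1/2}$. The functions $\exp(b(1-\Psi_j))$ thus have a common majorant which grows more slowly than any power of $1/(1-|z|)$. The norm of $\Da$ is equivalent to that of $L^2((1-|z|)^{-1-\alpha}dA)$, so dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
In both cases $E\ne\T$, so $\C\setminus K$ is connected. By Mergelyan's theorem, we may assume that $g$ is a polynomial without zeros on $\T$. Write $g=g_1g_2$, where the zeros of $g_1$ lie outside $\cD$ and those of $g_2$ lie in $\D$. Then $g_2$ has a holomorphic logarithm near $K$, and $g_1u$ has one near $\cD$.

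Given $\varepsilon>0$, first choose a polynomial $a$ with $|g_1e^a-g|<\varepsilon$ on $K$. Then choose a polynomial $b$ such that $u_1=e^{-a-b}/g_1$ satisfies $\|\phi u_1-\phi u\|<\varepsilon$. With $\Psi_j$ from Lemma \ref{cutoff}, put
$$R_j=g_1\exp(a+b\Psi_j).$$
If $L$ is large enough, then $|R_j-g|<2\varepsilon$ on $K$ for all $j$. Also
$$\phi/R_j=u_1\phi\exp\bigl(b(1-\Psi_j)\bigr)\to u_1\phi.$$
Fix a large $j$. The function $R_j$ is holomorphic near $K\cup\cD$ and has no zeros in $\cD$. Since $K$ is admissible, Runge's theorem allows us to approximate it by polynomials, uniformly on a neighbourhood of $K\cup\cD$. These polynomials have the required properties, with error at most $3\varepsilon$.
\end{proof}

\section{Universality in the Bergman space}\label{sec:bergman}

In this section $\alpha=-1$, so that $\|f\|^2=\int|f|^2dA$. Bergman o.p.a.\ can vanish inside $\D$ \cite{BKLSS}. We show that an o.p.a.\ which is almost constant on a set $E$ cannot be small at points where the harmonic measure of $E$ is large.

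Fix $f\in A^2$ with $f(0)\ne0$, and write
$$Q=Q_n(1/f)=\mathrm{const}\cdot\prod_i(z-a_i)\prod_j(1-\beta_jz),\qquad|a_i|<1,\quad|\beta_j|\le1,$$
with exactly $n$ factors, some $\beta_j$ possibly being zero. Put
$$b_a(z)=\frac{z-a}{1-\bar az},\qquad B=\prod_ib_{a_i},\qquad\theta=\prod_{|\beta_j|<1}b_{\bar\beta_j}.$$
If $R$ is a rational function whose poles on the sphere are among those of $\theta$, counting multiplicity, then $RQ\in\mathcal P_n$.

\begin{lemma}\label{lower}
There are an absolute constant $\eta_0>0$ and a constant $c=c(f)>0$ with the following property. If $3/4\le|a|<1$ and $|\theta|\le\eta_0$ on $\{|b_a|\le1/2\}$, then $|Q(a)|\ge c(1-|a|)^2$.
\end{lemma}
\begin{proof}
Write $b=b_a$, $d=1-|a|^2$ and $h=Qf$. Then $|f(0)|^2/\|f\|^2\le h(0)=\|h\|^2\le1$, and optimality gives
\begin{equation}\label{orth}
\int pf\bar h\,dA=0\quad\text{for }p\in\mathcal P_n\text{ with }p(0)=0.
\end{equation}

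\emph{Step 1: a positive form.} We use Green's formula, in the spirit of Hedenmalm's theory of contractive divisors \cite{He}. Put
$$G=\log\frac1{|b|},\qquad W=(1-|z|^2)G,\qquad U=\frac{zb'}{b}=\frac z{z-a}+\frac{\bar az}{1-\bar az}.$$
Then $\Delta W=4\re U-4G-2\pi d\,\delta_a$, while $W$ and $\nabla W$ vanish on $\T$. Hence
$$\mathcal I:=\re\int U|h|^2dA=\frac d2|h(a)|^2+\int W|h'|^2dA+\int G|h|^2dA.$$
This holds for polynomials $h$, and then for all $h\in A^2$ by continuity. The bound $G\ge(1-|b|^2)/2$ gives $G\ge d(1-|z|^2)/8$ and $8W\ge d(1-|b|^2)^2$. Expanding $h\circ b^{-1}$ in a power series gives
$$\int|b'|^2|h|^2dA\le|h(a)|^2+\frac32\int(1-|b|^2)^2|h'|^2dA.$$
Consequently,
\begin{equation}\label{coercive}
d|h(0)|^2\le16\,\mathcal I,\qquad d\int|b'|^2|h|^2dA\le12\,\mathcal I.
\end{equation}

\emph{Step 2: a rational test function.} Put $w=b(z)$ and $\Theta(w)=\theta(z)$. Then $|\Theta|\le\eta_0$ for $|w|\le1/2$ and, by reflection, $|1/\Theta|\le\eta_0$ for $|w|\ge2$. The function $k(w)=\bar aw^3/(1+\bar aw)^3$ is bounded by $64$ for $|w|\ge2$.

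For $s\in\mathcal P_2$, let $t\in\mathcal P_2$ be the Taylor polynomial of $\Theta s$ at $0$. Let $\tilde s\in\mathcal P_2$ be the polynomial part of $(t+k)/\Theta$ at $\infty$. By Cauchy's estimates, $s\mapsto\tilde s$ is an affine contraction when $\eta_0$ is small, and its fixed point satisfies $|s|+|t|\le C\eta_0$ on $\T$. For this $s$, the function $V=(\Theta s-t)/w^3$ is holomorphic and bounded by $C\eta_0$ on $\cD$. Define
$$R=\frac{\bar az}{1-\bar az}-\frac{d^3z\,V(b(z))}{(1-\bar az)^4}=\frac{w+a}d\bigl(\bar a-(1+\bar aw)^3V(w)\bigr).$$
At finite $w$, the poles of $R$ are among those of $\Theta$. At $w=\infty$, the quotient
$$\frac R\Theta=\frac{(w+a)(1+\bar aw)^3}{d\,w^3}\Bigl(\frac{t+k}\Theta-s\Bigr)$$
is bounded, because the last factor is $O(1/w)$. So $RQ\in\mathcal P_n$. Moreover, $R$ vanishes at $z=0$, and
$$\Bigl|\frac{\bar az}{1-\bar az}-R\Bigr|\le C\eta_0\,d\,|b'|^2\quad\text{in }\D.$$

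\emph{Step 3.} Apply \eqref{orth} to $p=RQ$ and to $p=z(Q-Q(a))/(z-a)$. We obtain
$$\int U|h|^2dA=Q(a)\int\frac{zf\bar h}{z-a}\,dA+\int\Bigl(\frac{\bar az}{1-\bar az}-R\Bigr)|h|^2dA.$$
By \eqref{coercive}, the last integral has modulus at most $\mathcal I/2$ if $\eta_0$ is small. The first integral on the right is $O(\|f\|/d)$: use the Cauchy--Schwarz inequality for $|z-a|\ge d/4$, and the bound $|fh|\le C\|f\|/d^2$ for $|z-a|<d/4$. Hence $|Q(a)|\ge c'd\,\mathcal I/\|f\|\ge c\,d^2$.
\end{proof}

\begin{proposition}\label{zerofree}
Let $\gamma\ne0$. There are $\eta_1>0$ and $c=c(f,\gamma)>0$, independent of $n$, with the following property. If $E\subset\T$ is closed, $m(E)\le1/10$ and $|Q/\gamma-1|\le\eta_1$ on $E$, then
$$|Q(a)|\ge c(1-|a|)^2\quad\text{whenever }\omega(a,\T\setminus E)\le1/28.$$
\end{proposition}
\begin{proof}
Write $q=Q/\gamma$ and $\eta=\eta_1\le1/2$. On $\T$ we have $z^n\bar q/q=c_1\theta/B$ with $|c_1|=1$. So $|c_1\theta-z^nB|\le4\eta$ on $E$, and the two-constants theorem gives
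\begin{equation}\label{theta}
|\theta|\le|z^nB|+3\sqrt\eta\quad\text{where }\omega(\cdot,E)\ge3/4.
\end{equation}

Next suppose that $\omega(z,E)\ge1/2$ and $z\ne0$. The map $z\mapsto z'=2z/(1+|z|^2)$ takes the level curve $\omega(\cdot,I)=1/2$ of any arc $I$ to the chord of $I$. Hence $z'$ lies in the convex hull of $E$, and is the barycentre of a probability measure $\nu$ on $E$. For $|\beta|\le1$,
$$\int|1-\beta\xi|^2d\nu(\xi)=1+|\beta|^2-2\re(\beta z')\le\frac{2|1-\beta z|^2}{1+|z|^2}\le\frac{|1-\beta z|^2}{|z|}.$$
The polynomial $q/B$ is a constant times a product of $n$ factors $1-\beta z$ with $|\beta|\le1$. Jensen's inequality therefore gives $|(q/B)(z)|\ge|z|^{n/2}\min_E|q|\ge|z|^{n/2}/2$. So the holomorphic function $z^nB(1/q-1)$ is bounded by $3$ where $\omega(\cdot,E)\ge1/2$, and by $2\eta$ on $E$. By the maximum principle, it is bounded by $3\eta^{2\omega(\cdot,E)-1}$ on the former set. In particular,
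\begin{equation}\label{recip}
|z^nB|\,|1/q-1|\le3\sqrt\eta\quad\text{where }\omega(\cdot,E)\ge3/4.
\end{equation}

Let $\omega(a,\T\setminus E)\le1/28$. By Harnack's inequality, $|a|>3/4$, and both \eqref{theta} and \eqref{recip} hold on $\{|b_a|\le3/4\}$. If $|z^nB|\le\eta_0/2$ on $\{|b_a|\le1/2\}$, then Lemma \ref{lower} applies, provided that $3\sqrt\eta\le\eta_0/2$. Otherwise, a normal families argument gives $r\in[1/2,3/4]$ such that $|z^nB|\ge c_2$ on the circle $|b_a|=r$, where $c_2>0$ depends only on $\eta_0$. For small $\eta$, \eqref{recip} gives $|q-1|\le1/2$ on this circle, and hence at $a$.
\end{proof}

We also need an elementary estimate. If $O\subset\T$ is open, $\omega(z,O)=t\in(0,1/2]$ and $s>0$, then
\begin{equation}\label{majorant}
\log^+\frac s{1-|z|}\le C_t\Bigl(1+\Po\Bigl[1_O\log^+\frac s{\dist(\cdot,\T\setminus O)}\Bigr](z)\Bigr).
\end{equation}
Indeed, for a suitable $A=A(t)$, the arc $\{\xi:|\xi-z|\le A(1-|z|)\}$ has harmonic measure at least $1-t/2$. It therefore meets $\T\setminus O$, and its part in $O$ has harmonic measure at least $t/2$.

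\begin{proof}[Proof of Theorem \ref{bergman}(b)]
Let $f\in\U_{-1}(K)$, and let $E\subset K\cap\T$ be closed, with positive measure and finite entropy. Intersecting with an arc, we may assume that $m(E)\le1/10$. The open set $\Omega=\{\omega(\cdot,\T\setminus E)<1/28\}$ is non-empty. Fix $z_0\in\Omega$ and a number $\gamma\ne0$ different from $(\phi_f/f)(z_0)$. The function $\kappa=1_{\T\setminus E}\log^+(1/\dist(\cdot,E))$ is integrable.

If $Q$ is an o.p.a.\ with $|Q/\gamma-1|\le\eta$ on $E$, and $\eta$ is small, then
$$\log|\gamma/Q-1|\le C(1+\Po[\kappa])+\bigl(1-28\,\omega(\cdot,\T\setminus E)\bigr)\log(2\eta)\quad\text{in }\Omega.$$
Indeed, this holds on $\partial\Omega\cap\D$ by Proposition \ref{zerofree} and \eqref{majorant}. It holds in the limit at points of $E$, and so the maximum principle applies. Since $C$ is independent of $Q$, a subsequence of o.p.a.\ tending to $\gamma$ on $E$ also tends to $\gamma$ at $z_0$. This contradicts \eqref{inside}.
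\end{proof}

\begin{proof}[Proof of Theorem \ref{bergman}(c)]
Write $E=E(\rho)$. Cells of generation $k$ have length $\ell_k\asymp2^{-k}$, and $\rho_k=O(1/k)$ by monotonicity.

Let $F\subset E$ be a closed set of positive measure, and let $n_k$ be the number of cells of generation $k$ which meet $F$. Since $n_k\ell_k\to m(F)$, for large $k$ there are $n_{k+1}-n_k\ge c2^k$ cells of generation $k$ both of whose children meet $F$. The central gap of each such cell lies in a complementary arc of $F$ of length at most $\ell_k$. So $F$ has infinite $\lambda$-entropy if $\sum\rho_k\log k=\infty$, and infinite entropy if $\sum k\rho_k=\infty$. Sufficiency now follows from part (a).

For the converse, assume that $\sum\rho_k\log k<\infty$. Separating the indices with $\rho_k<k^{-2}$, we see that $\sum\rho_k\log(k/\rho_k)<\infty$ as well. We will apply the two-constants theorem to $\log(\gamma/Q)$. The difficulty is that this function could jump by a multiple of $2\pi i$ across a gap. Below, $J$ is a cell of generation $k\ge k_0$, where $k_0$ is large and depends only on $E$. Put $\varepsilon_k=\sum_{j\ge k}\rho_j$ and $\tau=1/120$.

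\emph{Step 1: the domains.} The \emph{gaps} of $E_J=E\cap J$ are $\T\setminus J$ and the central gaps of the cells $J'\subset J$. For a gap $I$, let $\Gamma_I$ be the circular arc $\{\omega(\cdot,I)=\tau\}$, and put
$$S_J=\{z\in\D:\omega(z,I)<\tau\text{ for every gap }I\text{ of }E_J\}.$$
Clearly $S_{J'}\subset S_J$ when $J'\subset J$.

Each $z\in\Gamma_I$ satisfies $|z-\zeta|\le C(1-|z|)\le C'|I|$ for an endpoint $\zeta$ of $I$. In any subarc of a cell which starts at an endpoint of that cell, the gaps occupy a proportion $O(\varepsilon_k)$. Also, if $I$ is the central gap of a cell $J'$ of generation $j$, then $\omega(z,\T\setminus J')=O(\rho_j)$. Hence, on $\Gamma_I$, the union of all the other gaps has harmonic measure $O(\varepsilon_k)$, which we may assume is at most $\tau/2$.

By the maximum principle, the lenses $\{\omega(\cdot,I)\ge\tau\}$ are disjoint. So $S_J$ is a Jordan domain bounded by $E_J$ and the arcs $\Gamma_I$. The same principle, applied to finitely many gaps at a time, shows that
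\begin{equation}\label{inS}
\omega(\cdot,\T\setminus E_J)\le2\tau\quad\text{on }\overline{S_J}\cap\D.
\end{equation}

\emph{Step 2: a harmonic majorant.} Let $z_J$ be the point on the radius through the midpoint of $J$ with $1-|z_J|=\ell_k/\sqrt k$. Define $\kappa=0$ on $E_J$, and on each gap $I$ put
$$\kappa=\log j+\log^+\bigl(\ell_j/\dist(\cdot,\T\setminus I)\bigr).$$
Here $j$ is the generation of the cell whose central gap is $I$, and $j=k$ for $I=\T\setminus J$. On a central gap, $\int_I\kappa\,dm\le C\ell_j\rho_j\log(j/\rho_j)$.

At a point of the radius above, the Poisson kernel decreases with the distance from the midpoint of $J$. On the central gap of a cell $J'\subsetneq J$, it is therefore at most its average over the nearer child of $J'$. So the central gaps of cells of generation $j>k$ contribute $O(\rho_j)$ to harmonic measure and $O(\rho_j\log(j/\rho_j))$ to $\Po[\kappa]$. At $z_J$, the two remaining gaps contribute $O(k^{-1/2}\log k)$ to both. Let $E_\pm$ be the parts of $E_J$ in the two children of $J$. By symmetry, and for $k_0$ large,
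\begin{equation}\label{anchor}
\Po[\kappa](z_J)\le C,\qquad\omega(z_J,E_\pm)-\tau^{-1}\omega(z_J,\T\setminus E_J)\ge1/3.
\end{equation}
These estimates also show that the segment of this radius between the arcs $\Gamma_I$ of the two remaining gaps contains $z_J$ and lies in $\overline{S_J}$.

\emph{Step 3: growth of the logarithm.} Fix $f\in A^2$ with $f(0)\ne0$, and $\gamma\ne0$. Let $Q$ be an o.p.a.\ with $|Q/\gamma-1|\le\eta$ on $E$, where $\eta$ is small. The constants below depend only on $E$, $f$ and $\gamma$. By \eqref{inS} and Harnack's inequality, Proposition \ref{zerofree} applies to $E_J$ throughout $\{|b_z|\le1/3\}$ for every $z\in\overline{S_J}\cap\D$. So $\gamma/Q$ has a continuous logarithm $v$ on $\overline{S_J}$, and the Borel--Carath\'eodory inequality gives
$$(1-|z|)|v'(z)|\le C\Bigl(\log\frac e{1-|z|}+|\re v(z)|\Bigr).$$

Let $I$ be the central gap of a cell $J'\subset J$ of generation $j$, or let $I=\T\setminus J$, $J'=J$ and $j=k$. Join $z_{J'}$ to a point $z\in\Gamma_I$, first radially and then along $\Gamma_I$. This path lies in $\overline{S_J}$. By \eqref{majorant}, its hyperbolic length $s$ satisfies
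$$s\le C\Bigl(\log j+\log^+\frac{\ell_j}{1-|z|}\Bigr)\le C\bigl(1+\Po[\kappa](z)\bigr).$$
Gr\"onwall's inequality bounds $|v(z)-v(z_{J'})|$ by $(Cj+|\re v(z_{J'})|)e^{Cs}$. Thus
\begin{equation}\label{growth}
|v(z)-v(z_{J'})|\le\bigl(1+|\re v(z_{J'})|\bigr)\exp\bigl(C(1+\Po[\kappa](z))\bigr),\quad z\in\Gamma_I.
\end{equation}

\emph{Step 4: there are no jumps.}
\begin{claim}
For every cell $J$ of generation at least $k_0$, the branch $v$ can be chosen so that $|v|\le2\eta$ on $E_J$ and $|v(z_J)|\le C\eta^{1/3}\le1$.
\end{claim}
By continuity of $Q$, this holds for all sufficiently large generations. Arguing by downward induction, assume it for all cells strictly inside $J$. Then there are integers $N_\pm$ such that $|v-2\pi iN_\pm|\le2\eta$ on $E_\pm$. Moreover, $|v(z_{J'})-2\pi iN_\pm|\le1$ for every cell $J'$ contained in the corresponding child of $J$. Let
$$X=\max_\pm|v(z_J)-2\pi iN_\pm|,$$
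and suppose that the maximum is attained for $N_+$. Note that $|\re v(z_J)|\le X$ and $2\pi|N_+-N_-|\le2X$.

The function $y=(v-2\pi iN_+)/(1+X)$ satisfies $|y|\le2\eta$ on $E_+$ and $|y|\le2$ on $E_-$. By \eqref{growth}, it satisfies $\log|y|\le C(1+\Po[\kappa])$ on every $\Gamma_I$. The maximum principle in $S_J$ gives
$$\log|y|\le C(1+\Po[\kappa])+\bigl(\omega(\cdot,E_+)-\tau^{-1}\omega(\cdot,\T\setminus E_J)\bigr)\log(2\eta),$$
since the coefficient of $\log(2\eta)$ is at most $1$ everywhere, and is non-positive on each $\Gamma_I$ and in the limit at $E_-$. Evaluating at $z_J$ and using \eqref{anchor}, we get $X/(1+X)\le C\eta^{1/3}$. The constant comes only from \eqref{anchor} and \eqref{growth}, so it does not grow during the induction. For small $\eta$ it follows that $X\le2C\eta^{1/3}\le1$, and hence $N_+=N_-$. This proves the claim.

Finally, fix a cell $J$ of generation $k_0$, and take $\gamma\ne0$ different from $(\phi_f/f)(z_J)$. By the claim, any subsequence of o.p.a.\ tending to $\gamma$ on $E$ also tends to $\gamma$ at $z_J$. By \eqref{inside}, there is no such subsequence, and so $f\notin\U_{-1}(E)$.
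\end{proof}

\section{Concluding remarks and further directions}\label{sec:final}

\begin{enumerate}
\item Khrushchev's approximation theorem has no zero-free version. The proof of the claim above uses only that $1/Q$ is zero-free with polynomial growth, and this also holds for zero-free polynomials which are bounded in $A^2$. So if $\sum\rho_k\log k<\infty$, no sequence of polynomials without zeros in $\D$ tends to $1$ in $A^2$ and to $2$ uniformly on $E(\rho)$. If also $\sum k\rho_k=\infty$, such sequences do exist once zeros are allowed \cite{BM,Kh}.

\item For general closed sets in the Bergman space, a gap remains between parts (a) and (b) of Theorem \ref{bergman}. We have closed it only for the sets $E(\rho)$, where the proof uses the separation of the gaps. We have not proved the obstructions for other negative values of $\alpha$, nor have we treated $\alpha>1$.

\item All our results concern uniform approximation. One may also ask whether $\{Q_n(1/f)(\zeta)\}$ can be dense in $\C$ for every $\zeta$ in a set of positive measure, with $f\in H^2$. This question belongs to the nonlinear Carleson problem for orthogonal polynomials; see \cite{De} for recent divergence results.
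\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AH} D.~R.~Adams, L.~I.~Hedberg, \textit{Function spaces and potential theory}, Springer, 1996.
\bibitem{Al} A.~Aleman, \textit{The multiplication operator on Hilbert spaces of analytic functions}, Habilitationsschrift, Hagen, 1993.
\bibitem{BM} H.-P.~Beise, J.~M\"uller, \textit{Generic boundary behaviour of Taylor series in Hardy and Bergman spaces}, Math. Z. 284 (2016), 1185--1197.
\bibitem{BCLSS} C.~B\'en\'eteau, A.~Condori, C.~Liaw, D.~Seco, A.~Sola, \textit{Cyclicity in Dirichlet-type spaces and extremal polynomials}, J. Anal. Math. 126 (2015), 259--286.
\bibitem{BIMS} C.~B\'en\'eteau, O.~Ivrii, M.~Manolaki, D.~Seco, \textit{Simultaneous zero-free approximation and universal optimal polynomial approximants}, arXiv:1811.04308.
\bibitem{BKLSS} C.~B\'en\'eteau, D.~Khavinson, C.~Liaw, D.~Seco, B.~Simanek, \textit{Zeros of optimal polynomial approximants: Jacobi matrices and Jentzsch-type theorems}, arXiv:1606.08615.
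\bibitem{BeMa} L.~Bergqvist, B.~Malman, \textit{Distributing mass under a pointwise bound and an application to weighted polynomial approximation}, arXiv:2408.05222.
\bibitem{C52} L.~Carleson, \textit{Sets of uniqueness for functions regular in the unit circle}, Acta Math. 87 (1952), 325--345.
\bibitem{C67} L.~Carleson, \textit{Selected problems on exceptional sets}, Van Nostrand, 1967.
\bibitem{CEZ} S.~Charpentier, N.~Espoullier, R.~Zarouf, \textit{Simultaneous polynomial approximation in Beurling--Sobolev spaces via Blaschke products}, arXiv:2602.06798.
\bibitem{De} S.~A.~Denisov, \textit{Pointwise behavior of $SU(1,1)$ nonlinear Fourier transform}, arXiv:2605.25108.
\bibitem{EFKMR} O.~El-Fallah, K.~Kellay, J.~Mashreghi, T.~Ransford, \textit{A primer on the Dirichlet space}, Cambridge University Press, 2014.
\bibitem{Fe} C.~Felder, \textit{General optimal polynomial approximants, stabilization, and projections of unity}, arXiv:2003.10015.
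\bibitem{He} H.~Hedenmalm, \textit{A factorization theorem for square area-integrable analytic functions}, J. Reine Angew. Math. 422 (1991), 45--68.
\bibitem{Kh} S.~V.~Khrushchev, \textit{The problem of simultaneous approximation and of removal of the singularities of Cauchy type integrals}, Trudy Mat. Inst. Steklov. 130 (1978), 124--195.
\bibitem{Li} A.~Limani, \textit{Asymptotic polynomial approximation in the Bloch space}, arXiv:2403.08723.
\bibitem{Ma} K.~Maronikolakis, \textit{Universal radial approximation in spaces of analytic functions}, J. Math. Anal. Appl. 512 (2022), 126102.
\bibitem{MT} S.~McCullough, T.~Trent, \textit{Invariant subspaces and Nevanlinna--Pick kernels}, J. Funct. Anal. 178 (2000), 226--249.
\bibitem{Mu} J.~M\"uller, \textit{Spurious boundary limit functions}, Anal. Math. Phys., as cited in \cite{BIMS}.
\bibitem{Ri} S.~Richter, \textit{Invariant subspaces of the Dirichlet shift}, J. Reine Angew. Math. 386 (1988), 205--220.
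\bibitem{RS} S.~Richter, C.~Sundberg, \textit{A formula for the local Dirichlet integral}, Michigan Math. J. 38 (1991), 355--379.
\end{thebibliography}
\end{document}
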